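\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[A short count of non-free tuples]{A short count of non-free tuples in $\SL_2(\Z)$ and its subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bulinski, Ostafe and Shparlinski have shown that the number of $s$-tuples of matrices of height at most $X$ in $\Gamma_0(Q)$ which satisfy a nontrivial relation is at most $X^{2s-1+o(1)}Q^{-s+1}$, uniformly for $Q\le X$. We give a simpler proof, which follows a vector around a relation and then counts lattice points in a strip. A small addition to the argument removes the factor $X^{o(1)}$, and the method applies to an arbitrary set of matrices in place of $\Gamma_0(Q)$.
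\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation and background}
This note concerns the question of how often $s$ matrices of bounded size in $\SL_2(\Z)$ satisfy a relation.

The \emph{height} $\|\cdot\|$ of a real matrix or vector is the largest absolute value of its entries. We name the entries of $A\in\SL_2(\Z)$ by
\[
A=\begin{bmatrix} a & b\\ c & d\end{bmatrix},
\]
and for a real $X\ge 1$ and an integer $Q\ge 1$ we put
\begin{align*}
\SL_2(\Z;X)&=\{A\in\SL_2(\Z):~\|A\|\le X\},\\
\Gamma_0(Q,X)&=\{A\in\SL_2(\Z;X):~Q\mid c\}.
\end{align*}
A tuple $(A_1,\ldots,A_s)$ is \emph{non-free} if some nonempty reduced word in the $2s$ formal letters $A_1^{\pm1},\ldots,A_s^{\pm1}$ evaluates to the identity matrix $I_2$. Let $N_s(Q,X)$ be the number of non-free tuples in $\Gamma_0(Q,X)^s$.

Fuchs and Rivin~\cite{FuRi} proposed showing that almost all pairs are free by playing ping pong with isometric circles in the upper half-plane. Bulinski, Ostafe and Shparlinski~\cite{BOS} found an error in that argument, repaired it, and obtained the following bound~\cite[Theorem~1.1]{BOS}.

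\begin{thm}\label{thm:main}
Fix $s\ge 1$. As $X\to\infty$, uniformly over $1\le Q\le X$,
\[
N_s(Q,X)\le X^{2s-1+o(1)}Q^{-s+1}.
\]
\end{thm}

The proof in~\cite{BOS}, which is the only one we know of, counts pairs of matrices with overlapping isometric circles. It splits the pairs dyadically by the size of $c$. In each range it bounds the number of matrices with small $c$, and then the number of matrices with $a/c$ close to a given fraction.

Our proof needs neither the circles nor these steps. It rests on two observations. First, a relation produces a vector which two different letters fail to expand, and this confines the rows of both matrices to a strip of bounded width. Second, a matrix in $\SL_2(\Z)$ is determined, up to six choices, by its larger row. From~\cite{BOS} we keep only two direct applications of the divisor bound, which we reprove in Lemma~\ref{lem:divisor}. The proof is complete at the end of Section~\ref{sec:proof}.

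The same argument, with a more careful treatment of matrices of small trace, gives a stronger result.

\begin{thm}\label{thm:sets}
For every $X\ge1$ and every set $\cS\subseteq\SL_2(\Z;X)$, the number of non-free tuples in $\cS^s$ is $O\left(X(\#\cS)^{s-1}\right)$.
\end{thm}

In particular, the factor $X^{o(1)}$ in Theorem~\ref{thm:main} can be dropped, and for $Q=1$ we obtain the exact order of magnitude.

\begin{cor}\label{cor:sharp}
For $X\ge 2$ and $1\le Q\le X$ we have
\[
N_s(Q,X)\ll X^{2s-1}Q^{-s+1}
\qquad\text{and}\qquad
N_s(1,X)\gg X^{2s-1}.
\]
\end{cor}

The lower bound is already in~\cite[Corollary~1.2]{BOS}, where it is deduced from a theorem of Eskin, Mozes and Shah~\cite{EMS}. We obtain it without that theorem.

\subsection{Notation and conventions}
Each of $U=O(V)$, $U\ll V$ and $V\gg U$ means that $|U|\le \kappa V$ for a constant $\kappa$ depending at most on $s$. Exponents $o(1)$ tend to zero as $X\to\infty$, uniformly in $Q$. Vectors are treated as columns when matrices act on them. Statements of~\cite{BOS} are numbered as in the arXiv version.

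The only outside result used for Theorem~\ref{thm:main} is the divisor bound: an integer $k$ with $0<|k|\le X^2$ has at most $X^{o(1)}$ divisors, see~\cite[Theorem~315]{HaWr}.

\section{Preliminaries on relations}

\subsection{Actions of $\SL_2(\Z)$ matrices on the plane}
Let $v=(v_1,v_2)\in\R^2$. For $A\in\SL_2(\Z)$, the formula for the inverse shows that $\|A^{-1}\|=\|A\|$ and $A+A^{-1}=\Tr(A)I_2$. Hence
\begin{equation}\label{eq:trace}
|\Tr(A)|\,\|v\|\le \|Av\|+\|A^{-1}v\|.
\end{equation}
Next, let $(p,q)$ be a row of a matrix $B$ and let $(x,y)$ be a row of a matrix $C$. Taking heights in the identity
\[
(py-qx)\,v=(pv_1+qv_2)\,(y,-x)-(xv_1+yv_2)\,(q,-p),
\]
which is Cramer's rule, we get
\begin{equation}\label{eq:cramer}
|py-qx|\,\|v\|\le \|Bv\|\,\|C\|+\|Cv\|\,\|B\|.
\end{equation}

\subsection{Linked pairs}
We apply these inequalities to vectors that are not expanded.

\begin{defn}
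A nonzero vector $v\in\R^2$ \emph{links} two matrices $B$ and $C$ if $\|Bv\|\le\|v\|$ and $\|Cv\|\le\|v\|$. The matrices are \emph{linked} if there is such a vector.
\end{defn}

\begin{lem}\label{lem:peak}
Let $(A_1,\ldots,A_s)\in\SL_2(\Z)^s$ be non-free and let $w\in\R^2$ be nonzero. Then there are distinct pairs $(i,\varepsilon)$ and $(j,\delta)$ in $\{1,\ldots,s\}\times\{\pm1\}$ such that $A_i^{\varepsilon}$ and $A_j^{\delta}$ are linked by a vector in the orbit $\SL_2(\Z)w$.
\end{lem}

\begin{proof}
Take a shortest nonempty reduced word $B_m\cdots B_1$ with value $I_2$, and read indices modulo $m$. The formal letters $B_{k+1}$ and $B_k^{-1}$ differ for every $k$. For $1\le k<m$ this holds because the word is reduced. If it failed for $k=m$, then $m\ge3$ and $B_{m-1}\cdots B_2$ would be a shorter relation.

The vectors $w_k=B_k\cdots B_1w$ form a cycle, as $w_m=w_0=w$. Let $w_k$ be one of largest height. Its neighbours in the cycle are $B_{k+1}w_k$ and $B_k^{-1}w_k$, so it links $B_{k+1}$ and $B_k^{-1}$.
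\end{proof}

\section{Counting non-free $s$-tuples}

\subsection{Some counting results}
We call a row of a matrix \emph{leading} if it has the same height as the matrix.

\begin{lem}\label{lem:row}
If a vector $r$ is prescribed as the top row, or as the bottom row, of a matrix in $\SL_2(\Z;Y)$, then there are at most $2Y/\|r\|+1$ choices for the other row. In particular, $r$ is a leading row of at most six matrices in $\SL_2(\Z)$.
\end{lem}

\begin{proof}
The difference of two choices is parallel to $r$. The entries of $r$ are coprime, so this difference is an integer multiple of $r$, and the first claim follows. For the second, take $Y=\|r\|$.
\end{proof}

The next lemma is the main estimate.

\begin{lem}\label{lem:linked}
Each $B\in\SL_2(\Z;X)$ is linked to at most $90X$ matrices $C\in\SL_2(\Z)$ with $\|C\|\le\|B\|$.
\end{lem}

\begin{proof}
Fix a leading row $(p,q)$ of $B$. By~\eqref{eq:cramer}, a leading row $(x,y)$ of any such $C$ lies in the strip
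\[
|py-qx|\le\|C\|+\|B\|\le 2\max\{|p|,|q|\}.
\]
If $|p|\ge|q|$, this says that $|y-qx/p|\le2$. So each of the at most $3X$ values of $x$ allows at most five values of $y$. If $|q|>|p|$, the same holds with $x$ and $y$ exchanged. Thus there are at most $15X$ possible leading rows, and we apply Lemma~\ref{lem:row}.
\end{proof}

We also need some routine counts, which are obtained as in~\cite[Lemmas~3.1 and~3.5]{BOS}.

\begin{lem}\label{lem:divisor}
Let $1\le Q\le X$. Among the matrices $A\in\SL_2(\Z;X)$,
\begin{enumerate}
\item[(i)] $O(X)$ have a zero entry;
\item[(ii)] at most $X^{1+o(1)}$ have $|\Tr(A)|\le2$;
\item[(iii)] at most $X^{2+o(1)}Q^{-1}$ lie in $\Gamma_0(Q,X)$.
\end{enumerate}
\end{lem}

\begin{proof}
If one entry is zero, then $ad-bc=1$ forces two others to be $\pm1$. This gives~(i), and these matrices are negligible in~(ii) and~(iii). If no entry is zero, then by the divisor bound each of the pairs $(a,d)$ and $(b,c)$ determines the other up to $X^{o(1)}$ choices. There are $O(X)$ pairs $(a,d)$ with $|a+d|\le2$, and $O(X^2/Q)$ pairs $(b,c)$ with $Q\mid c$.
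\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Let $\cS\subseteq\SL_2(\Z;X)$. Lemma~\ref{lem:peak} attaches to each non-free tuple in $\cS^s$ two distinct pairs $(i,\varepsilon)$ and $(j,\delta)$ such that $A_i^\varepsilon$ and $A_j^\delta$ are linked. We order them so that $\|A_j\|\le\|A_i\|$. These two pairs, and all the matrices other than $A_j$, can be chosen in at most $4s^2(\#\cS)^{s-1}$ ways. It remains to choose $A_j$.
\begin{itemize}
\item If $i\ne j$, then $A_i$ is already fixed and Lemma~\ref{lem:linked} leaves at most $90X$ choices for $A_j^\delta$, hence for $A_j$.
\item If $i=j$, then $A_j$ is linked to $A_j^{-1}$. So $|\Tr(A_j)|\le2$ by~\eqref{eq:trace}, and Lemma~\ref{lem:divisor}~(ii) leaves at most $X^{1+o(1)}$ choices.
\end{itemize}
Hence $\cS^s$ contains at most $X^{1+o(1)}(\#\cS)^{s-1}$ non-free tuples. Now take $\cS=\Gamma_0(Q,X)$ and use Lemma~\ref{lem:divisor}~(iii). \qed

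\subsection{Proof of Theorem~\ref{thm:sets}}\label{sec:sets}
We argue as in Section~\ref{sec:proof}, taking $w=(1,\sqrt2)$ in Lemma~\ref{lem:peak}. The coordinates of the linking vector $v$ are then linearly independent over $\Q$. It suffices to show that the case $i=j$ leaves $O(X)$ choices for $A=A_j$. Put $t=\Tr(A)$, so that $|t|\le 2$.

If $|t|=2$, then~\eqref{eq:trace} forces $\|Av\|=\|v\|$. So for some row $(x,y)$ of $A$, the number $xv_1+yv_2$ equals $\pm v_1$ or $\pm v_2$. By linear independence $xy=0$, and Lemma~\ref{lem:divisor}~(i) applies.

If $|t|\le1$, we use the classical description of such matrices up to conjugacy. Since $A^2=tA-I_2$, the ring $\Z[A]$ is isomorphic to the Gaussian or the Eisenstein integers. Both rings are Euclidean, see~\cite[Chapter~XII]{HaWr}. As $\Q[A]$ is a field, the $\Z[A]$-module $\Z^2$ is torsion-free, and hence free of rank one. Let $u$ be a generator, and let $P$ be the matrix with columns $u$ and $Au$. Then $\det P=\pm1$ and
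\begin{equation}\label{eq:conj}
A=P\begin{bmatrix}0&-1\\ 1&t\end{bmatrix}P^{-1}.
\end{equation}
If $P$ has rows $(p,q)$ and $(x,y)$, multiplying out gives
\[
|b|=p^2-tpq+q^2\ge\frac{p^2+q^2}{2},\qquad
|c|=x^2-txy+y^2\ge\frac{x^2+y^2}{2}.
\]
Thus $\|P\|\le\sqrt{2X}$, and there are $O(X)$ choices for a leading row of $P$. By Lemma~\ref{lem:row}, applied after changing the sign of one row if $\det P=-1$, there are $O(X)$ choices for $P$. Finally, $P$ and $t$ determine $A$. \qed

\subsection{Proof of Corollary~\ref{cor:sharp}}
By Lemma~\ref{lem:row}, a vector $(c,d)$ with $0<|c|,|d|\le X$ is the bottom row of at most $3X/\sqrt{|cd|}$ matrices in $\SL_2(\Z;X)$. Together with Lemma~\ref{lem:divisor}~(i), this gives
\[
\#\Gamma_0(Q,X)\ll X+X\sum_{1\le e\le X/Q}\frac1{\sqrt{eQ}}\sum_{1\le d\le X}\frac1{\sqrt d}\ll\frac{X^2}{Q}
\]
(see~\cite{BuSh} for an asymptotic formula). The upper bound now follows from Theorem~\ref{thm:sets}.

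For the lower bound we use $\#\SL_2(\Z;Y)\gg Y^2$ for $Y\ge1$, see~\cite{New}. Take $t=0$ and $P\in\SL_2(\Z;\sqrt{X/2})$ in~\eqref{eq:conj}. Then $A^4=I_2$ and $\|A\|\le2\|P\|^2\le X$. Only the four rotations in $\SL_2(\Z)$ commute with the middle factor, so each $A$ arises at most four times. This gives $\gg X$ matrices $A_1\in\SL_2(\Z;X)$ of finite order. Each forms a non-free tuple with any of the $\gg X^{2s-2}$ choices of $A_2,\ldots,A_s$. \qed

\section{Comments}

\subsection{Relation to the ping pong method}
Lemma~\ref{lem:peak} is a ping pong criterion in contrapositive form, and the principle behind it is old. Freeness was deduced from the growth of matrix entries by Sanov~\cite{San} and by Goldberg and Newman~\cite{GoNe}. Looking at the highest point of a path is familiar from the peak reduction method of Whitehead~\cite{Whi}. The division into one matrix of small trace and two matrices in bad relative position appears in~\cite{FuRi,BOS}.

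The simplification comes from the way vectors are measured. For $v=(z,1)$, the disc $|cz+d|\le1$ used in~\cite{FuRi,BOS} is the set on which $A$ does not expand the \emph{second coordinate} of $v$. This condition involves only the bottom row, which may be short and then has many completions. The sizes of the discs and the numbers of completions must therefore be balanced against each other, which is the purpose of the dyadic count in~\cite[Lemmas~3.1--3.4 and~3.6]{BOS}. Measuring $v$ by its height restricts both rows at once. We may then count leading rows, and each has a bounded number of completions.

For overlapping discs of two different matrices, the dyadic count saves one more factor of $Q$ than Lemma~\ref{lem:linked} does. This does not affect Theorem~\ref{thm:main}, because in~\cite{BOS} that term is dominated by the contribution of matrices of small trace.

\subsection{Matrices of trace $\pm2$}
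The number of matrices of trace $\pm2$ in $\SL_2(\Z;X)$ is of order $X\log X$, see~\cite[Corollary~1.3]{AfWi}. Any argument which discards all of them, as in~\cite{BOS} and in Section~\ref{sec:proof}, thus loses at least a logarithm when $Q=1$. The irrational starting vector in Section~\ref{sec:sets} avoids this loss.

\begin{thebibliography}{99}

\bibitem{AfWi} M.~Afifurrahman and W.~B.~Wicaksono, `Statistics of nondiagonalizable integer matrices', \emph{Preprint}, 2026, arXiv:2612.19925.

\bibitem{BOS} K.~Bulinski, A.~Ostafe and I.~E.~Shparlinski, `Counting embeddings of free groups into $\SL_2(\Z)$ and its subgroups', \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, \textbf{26} (2025), 2351--2362, arXiv:2304.10980.

\bibitem{BuSh} K.~Bulinski and I.~E.~Shparlinski, `Counting elements of the congruence subgroup', \emph{Canad. Math. Bull.}, \textbf{67} (2024), 955--969.

\bibitem{EMS} A.~Eskin, S.~Mozes and N.~Shah, `Unipotent flows and counting lattice points on homogeneous varieties', \emph{Ann. of Math.}, \textbf{143} (1996), 253--299.

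\bibitem{FuRi} E.~Fuchs and I.~Rivin, `Generic thinness in finitely generated subgroups of $\SL_n(\Z)$', \emph{Int. Math. Res. Not.}, \textbf{2017} (2017), 5385--5414.

\bibitem{GoNe} K.~Goldberg and M.~Newman, `Pairs of matrices of order two which generate free groups', \emph{Illinois J. Math.}, \textbf{1} (1957), 446--448.

\bibitem{HaWr} G.~H.~Hardy and E.~M.~Wright, \emph{An introduction to the theory of numbers}, 6th ed., Oxford Univ. Press, Oxford, 2008.

\bibitem{New} M.~Newman, `Counting modular matrices with specified Euclidean norm', \emph{J. Combin. Theory Ser. A}, \textbf{47} (1988), 145--149.

\bibitem{San} I.~N.~Sanov, `A property of a representation of a free group', \emph{Dokl. Akad. Nauk SSSR}, \textbf{57} (1947), 657--659.

\bibitem{Whi} J.~H.~C.~Whitehead, `On equivalent sets of elements in a free group', \emph{Ann. of Math.}, \textbf{37} (1936), 782--800.

\end{thebibliography}

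\end{document}
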